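\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hgf}{\widehat{\mathfrak{g}}}
\newcommand{\dX}{\partial X}
\newcommand{\sP}{\sqrt{P_{\gf}}}
\newcommand{\nb}{\nabla^{\partial}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[The spectrum of the conformal half-Laplacian]{Scalar flat compactifications of Poincar\'e-Einstein manifolds and the spectrum of the conformal half-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an operator inequality between the square of the conformal half-Laplacian and the Laplacian on the boundary of a scalar flat compactification of a Poincar\'e-Einstein manifold. On constant functions it reduces to Raulot's integral inequality between the mean curvature and the scalar curvature. As a first application, his sharp bound for the first eigenvalue is extended to the whole spectrum: in product form for every metric of the conformal infinity, and term by term for metrics of non negative scalar curvature. For constant mean curvature we also get a two-sided estimate, which is exact for all eigenvalues of the ball. Finally, we show that the termwise bound fails for general metrics, and that the coefficient of the Laplacian in the operator inequality is optimal up to a factor of at most four.
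\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g_+)$ be a Poincar\'e-Einstein manifold of dimension $n+1$ and let $\gf$ be a metric in its conformal infinity. The scattering theory of Graham and Zworski \cite{GZ} provides a family of conformally covariant operators on $(\dX,\gf)$. We are concerned with two of them. The first one is the conformal Laplacian
\[
P_{\gf}=-\Delta_{\gf}+\frac{n-2}{4(n-1)}R_{\gf},
\]
where $R_{\gf}$ is the scalar curvature. The second one is the conformal half-Laplacian, which has order one and depends on the whole of $(X,g_+)$. Following \cite{Raulot} we write it $\sP$, although it is not the square root of $P_{\gf}$. If $g=\rho^2g_+$ is a scalar flat compactification inducing $\gf$, then by \cite{GG,ChangGonzalez}
\begin{equation}\label{DtN}
\sP=\Lambda+\frac{n-1}{2}H,
\end{equation}
where $\Lambda$ is the Dirichlet-to-Neumann operator of $g$ and $H$ is the normalized mean curvature of the boundary.

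In \cite{Raulot}, Raulot proved that every scalar flat compactification satisfies
\begin{equation}\label{R1}
n(n-1)\int_{\dX}H^2\,ds\geq\int_{\dX}R_{\gf}\,ds.
\end{equation}
When $n\geq3$ and the Yamabe invariant $\mathcal{Y}(\dX,[\gf])$ is non negative, he deduced that
\begin{equation}\label{R2}
\lambda_1(\sP)^2\geq\frac{(n-1)^2}{n(n-2)}\lambda_1(P_{\gf}).
\end{equation}
Both inequalities are equalities for the Euclidean ball. The method is that of Gursky and Han \cite{GurskyHan}, and for constant $H$ the inequality \eqref{R1} was used by Chen, Lai and Wang \cite{CLW} to compare Yamabe-type invariants. X.~Wang and Z.~Wang removed the extra assumptions of that comparison \cite{WW1} and then extended it to a lower Ricci bound \cite{WW2}. More recently, Zhou \cite{Zhou} compared fractional Yamabe constants of other orders, and Wu \cite{Wu} proved the sharp comparison for the Yamabe invariant with minimal boundary.

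All these results concern the bottom of a spectrum or the infimum of a Yamabe-type quotient, and so they only involve positive functions. To our knowledge, no analogue of \eqref{R2} was known for the higher eigenvalues. The comparisons between Steklov and Laplace eigenvalues in \cite{PS,CGH} do not provide one, since their constants depend on sectional curvature bounds near the boundary, which are not available here.

In this paper, we show that \eqref{R1} is the case $f=1$ of a sharp inequality which holds for every function $f$ on $\dX$ (Theorem \ref{Main}). When $H\geq0$, it implies that, as quadratic forms,
\begin{equation}\label{Op}
\big(\sP\big)^2\geq\frac{n-2}{4n}(-\Delta_{\gf})+\frac{n-1}{4n}R_{\gf}.
\end{equation}
We deduce in Theorem \ref{Spectrum} that, under the assumptions of \eqref{R2}, for every metric $\gf$ and every $k\geq1$,
\begin{equation}\label{Prod}
\prod_{j=1}^k\lambda_j(\sP)^2\geq\prod_{j=1}^k\Big[\frac{(n-1)^2}{n(n-2)}\lambda_1(P_{\gf})+\frac{n-2}{4n}\big(\lambda_j(P_{\gf})-\lambda_1(P_{\gf})\big)\Big].
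\end{equation}
The case $k=1$ is \eqref{R2}. If $R_{\gf}$ is constant, the factors can be compared one by one, and $\lambda_k(\sP)^2\geq\frac{n-2}{4n}\lambda_k(P_{\gf})$ for all $k$ as soon as $R_{\gf}\geq0$. In Section \ref{CMC} we prove that, for constant $H\geq0$, the defect $n(n-1)H^2-\min R_{\gf}$ controls all the eigenvalues of $\sP$ from both sides.

One would like to have $\lambda_k(\sP)^2\geq c\,\lambda_k(P_{\gf})$ for all metrics, with $c>0$ depending only on $n$. We show in Section \ref{Examples} that this is false, already for $k=2$. We also show there that the best coefficient of $-\Delta_{\gf}$ in \eqref{Op} lies between $\frac{n-2}{4n}$ and $\frac{n-1}{2n}$. Its exact value is left open.

\section{An integral formula}\label{Formula}

Let $X$ be the interior of a compact connected manifold $\overline X$ of dimension $n+1\geq3$. A metric $g_+$ on $X$ is Poincar\'e-Einstein if $Ric_{g_+}=-ng_+$ and if $\rho^2g_+$ extends to a $C^2$ metric on $\overline X$ for a defining function $\rho$ of $\dX$. As in \cite{Raulot}, the conformal infinity is assumed to contain smooth metrics, and we only consider those. By \cite{CDLS} and Schauder theory, scalar flat compactifications and their defining functions are then $C^{3,\alpha}$ on $\overline X$ and smooth in $X$. Functions on $\dX$ are taken in $C^{3,\alpha}$, a class which contains the eigenfunctions of $\sP$. This regularity is enough for all the integrations by parts below.

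Fix a scalar flat compactification $g=\rho^2g_+$, with boundary metric $\gf$ and outward unit normal $N$. The operators $\nabla$, $\Delta$ and $\Div$ are those of $g$, while $\nb$, $\langle\cdot,\cdot\rangle_{\partial}$ and $\|\cdot\|$ denote the gradient and the $L^2$ product and norm of $(\dX,\gf)$. We set
\[
h=-\frac{\Delta\rho}{n+1},\qquad e=\frac{Ric_g}{n-1},\qquad K=\frac{R_{\gf}}{n(n-1)},\qquad H_0=\min_{\dX}H.
\]
The tensor $e$ is trace free, and it is divergence free by the Bianchi identity. The conformal transformation law
\[
Ric_g=-(n-1)\rho^{-1}\nabla^2\rho+\big(n\rho^{-2}(|\nabla\rho|^2-1)-\rho^{-1}\Delta\rho\big)g
\]
and its trace give
\begin{equation}\label{rho}
|\nabla\rho|^2=1-2\rho h,\qquad\nabla^2\rho=-hg-\rho e.
\end{equation}
Differentiating the first equation and using the second one, then taking a divergence, we get
\begin{equation}\label{h}
\nabla h=e(\nabla\rho),\qquad\Delta h=-\rho|e|^2.
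\end{equation}
On $\dX$ we have $N=-\nabla\rho$ and $\nabla^2\rho=-hg$. So the boundary is umbilical, and the Gauss formula yields
\begin{equation}\label{hbdry}
h=H,\qquad N(h)=-e(N,N)=-\frac n2(H^2-K)\qquad\text{on }\dX.
\end{equation}
Since $h$ is superharmonic, we have $h\geq H_0$ on $\overline X$. These facts are known, see \cite[Section 3]{Zhou}, and the idea behind them goes back to Lee \cite{Lee}. Integrating \eqref{h} over $X$ gives \eqref{R1}.

Now let $f$ be a function on $\dX$ and let $F$ be its harmonic extension, so that $\Lambda f=N(F)$. We will combine the Bochner formula weighted by $\rho$ with a Pohozaev identity, as Xia and Xiong \cite{XiaXiong} did with another weight under a sectional curvature assumption. Here both formulae contain the term $e(\nabla F,\nabla F)$, which has no sign. The key point is that $\Div e=0$ allows us to absorb it in a square. Put
\begin{gather*}
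B_1=\int_{\dX}|\nb f|^2\,ds,\qquad B_2=\int_{\dX}(\Lambda f)^2\,ds,\\
B_3=\int_{\dX}Hf\Lambda f\,ds,\qquad B_4=\int_{\dX}(H^2-K)f^2\,ds.
\end{gather*}

\begin{proposition}\label{Identity}
For $\tau\in\mathbb{R}$, let $\kappa(\tau)=2\tau^2-(n-3)\tau+\frac12(n^2-n+2)$. Then $\kappa(\tau)>0$ and
\begin{multline}\label{Id}
\int_X\rho\,|\nabla^2F-\tau Fe|^2\,dv+\kappa(\tau)\int_Xh|\nabla F|^2\,dv\\
=\Big(\frac n2-\tau\Big)B_1+\Big(\tau+1-\frac n2\Big)B_2+2\tau(\tau+1)B_3+\frac{n\tau^2}{2}B_4.
\end{multline}
\end{proposition}

\begin{proof}
The discriminant of $\kappa$ is $1-2n-3n^2<0$, so $\kappa>0$. Consider the following integrals over $(X,g)$:
\begin{align*}
J_1&=\int\rho|\nabla^2F|^2,&J_2&=\int\rho\,e(\nabla F,\nabla F),&J_3&=\int h|\nabla F|^2,\\
J_4&=\int\rho F^2|e|^2,&J_5&=\int\rho F\langle e,\nabla^2F\rangle,&J_6&=\int F\langle\nabla h,\nabla F\rangle.
\end{align*}
We apply the divergence theorem to the five vector fields
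\begin{gather*}
\tfrac12\rho\nabla|\nabla F|^2-\tfrac12|\nabla F|^2\nabla\rho,\qquad
\langle\nabla\rho,\nabla F\rangle\nabla F-\tfrac12|\nabla F|^2\nabla\rho,\\
\rho F\,e(\nabla F),\qquad hF\nabla F,\qquad F^2\nabla h.
\end{gather*}
For the first one we use the Bochner formula $\frac12\Delta|\nabla F|^2=|\nabla^2F|^2+(n-1)e(\nabla F,\nabla F)$. With \eqref{rho}, \eqref{h} and \eqref{hbdry}, we obtain in this order
\begin{align*}
J_1+(n-1)J_2+\tfrac{n+1}{2}J_3&=\tfrac12(B_1+B_2),\\
-J_2+\tfrac{n-1}{2}J_3&=\tfrac12(B_1-B_2),\\
J_6+J_2+J_5&=0,\\
J_6+J_3&=B_3,\\
2J_6-J_4&=-\tfrac n2B_4.
\end{align*}
Eliminating $J_2$ and $J_6$ gives
\begin{align*}
J_1&=\tfrac n2B_1-\tfrac{n-2}{2}B_2-\tfrac{n^2-n+2}{2}J_3,\\
J_5&=\tfrac12(B_1-B_2)-B_3-\tfrac{n-3}{2}J_3,\\
J_4&=2B_3+\tfrac n2B_4-2J_3.
\end{align*}
The first integral in \eqref{Id} is $J_1-2\tau J_5+\tau^2J_4$, and the formula follows.
\end{proof}

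Since $h\geq H_0$, whatever the sign of $H_0$ we have
\begin{equation}\label{J3}
\int_Xh|\nabla F|^2\,dv\geq H_0\int_X|\nabla F|^2\,dv=H_0\langle f,\Lambda f\rangle_{\partial}.
\end{equation}
For $\tau=n-1$, the terms $B_3$ and $B_4$ appear in \eqref{Id} in the same proportion as in $\|\sP f\|^2$. This leads to our main result.

\begin{theorem}\label{Main}
Let $g$ be a scalar flat compactification of a Poincar\'e-Einstein manifold $(X,g_+)$. Then every function $f$ on $\dX$ satisfies
\begin{multline}\label{MainIneq}
\big\|\sP f\big\|^2\geq\frac{n-1}{4n}\int_{\dX}R_{\gf}f^2\,ds+\frac{n-2}{4n}\|\nb f\|^2\\
+\frac34\|\Lambda f\|^2+\frac{3n-1}{4}H_0\langle f,\Lambda f\rangle_{\partial}.
\end{multline}
Equality holds for some $f\not\equiv0$ if and only if $(\overline X,g)$ is a Euclidean ball and $f$ is the restriction of an affine function. In this case $(X,g_+)$ is the hyperbolic space.
\end{theorem}

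\begin{proof}
By \eqref{DtN},
\[
\big\|\sP f\big\|^2-\frac{n-1}{4n}\int_{\dX}R_{\gf}f^2\,ds=B_2+(n-1)B_3+\frac{(n-1)^2}{4}B_4.
\]
Take $\tau=n-1$ in \eqref{Id}, for which $\kappa(\tau)=n(3n-1)/2$, and divide by $2n$. We find that the last expression is equal to
\[
\frac{n-2}{4n}B_1+\frac34B_2+\frac{3n-1}{4}\int_Xh|\nabla F|^2\,dv+\frac1{2n}\int_X\rho\,|\nabla^2F-F\,Ric_g|^2\,dv.
\]
Then \eqref{MainIneq} follows from \eqref{J3}. Equality holds if and only if
\[
\nabla^2F=F\,Ric_g\qquad\text{and}\qquad(h-H_0)|\nabla F|^2=0.
\]
Assume this for some $f\not\equiv0$. If $F$ is constant, then $Ric_g=0$. Otherwise $h$ attains its minimum at an interior point, so it is constant by the strong maximum principle, and \eqref{h} gives again $Ric_g=0$. By the proof of \cite[Theorem 2.1]{Raulot}, a Ricci-flat compactification is a Euclidean ball and $g_+$ is its hyperbolic metric. Finally $\nabla^2F=0$, so $F$ is affine. Conversely, both conditions hold for affine functions on a ball.
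\end{proof}

For $f=1$, the inequality \eqref{MainIneq} is exactly \eqref{R1}. If $H\geq0$, its last two terms are non negative, and $\Lambda f=0$ only when $f$ is constant. Hence we get:

\begin{corollary}\label{Cor}
If $H\geq0$, then every function $f$ on $\dX$ satisfies
\begin{equation}\label{CorIneq}
\big\|\sP f\big\|^2\geq\frac{n-2}{4n}\int_{\dX}|\nb f|^2\,ds+\frac{n-1}{4n}\int_{\dX}R_{\gf}f^2\,ds.
\end{equation}
Equality holds for some $f\not\equiv0$ if and only if $(\overline X,g)$ is a Euclidean ball and $f$ is constant.
\end{corollary}

\begin{remark}
The choice $\tau=0$ gives an estimate in the opposite direction: if $H\geq0$, then $(n-2)\|\Lambda f\|^2\leq n\|\nb f\|^2$.
\end{remark}

\begin{remark}
The inequality \eqref{MainIneq} persists under a lower Ricci bound. Assume that $S=Ric_{g_+}+ng_+\geq0$, that $g=\rho^2g_+$ and $\rho$ have the above regularity, that $|S|_g=O(\rho)$ and that $\rho$ solves the first equation in \eqref{rho}. Define $\sP$ by \eqref{DtN} and put $e=(Ric_g-S)/(n-1)$. Then \eqref{rho}, \eqref{hbdry} and $\nabla h=e(\nabla\rho)$ are unchanged, and the Ricci identity gives $\rho\Div e=-S(\nabla\rho)$. Thus $\Delta h=-\rho|e|^2-\rho^{-1}S(\nabla\rho,\nabla\rho)\leq0$. The first, third and fifth vector fields each produce one new term. Together, these add
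\[
\int_X\rho^{-1}S(Z,Z)\,dv\geq0,\qquad Z=\rho\nabla F+\tau F\nabla\rho,
\]
to the left-hand side of \eqref{Id}.
\end{remark}

\section{Lower bounds for all the eigenvalues of the conformal half-Laplacian}\label{Eigenvalues}

In this section we assume that $n\geq3$ and $\mathcal{Y}(\dX,[\gf])\geq0$. The latter means that $\lambda_1(P_{\gf})\geq0$, and it implies that $\dX$ is connected \cite{WittenYau,CaiGalloway}. Eigenvalues are listed in increasing order with multiplicity, starting from $\lambda_1$. Recall the covariance laws
\begin{equation}\label{Cov}
P_{\phi^2\gf}f=\phi^{-\frac{n+2}{2}}P_{\gf}\big(\phi^{\frac{n-2}{2}}f\big),\qquad
\sqrt{P_{\phi^2\gf}}\,f=\phi^{-\frac{n+1}{2}}\sP\big(\phi^{\frac{n-1}{2}}f\big).
\end{equation}

We use two results of Lee \cite{Lee}. First, the spectrum of $-\Delta_{g_+}$ is $[n^2/4,\infty)$. The conformal Laplacian $-\Delta_{g_+}-\frac{n^2-1}{4}$ of $g_+$ is therefore positive, so each metric $\gf$ of the conformal infinity is induced by a unique scalar flat compactification. Second, if $R_{\gf}\geq0$ and $r$ is the geodesic defining function of $\gf$, there is a positive function $V$ on $X$ such that
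\[
\Delta_{g_+}V=(n+1)V,\qquad V=r^{-1}+O(r),\qquad|dV|_{g_+}\leq V.
\]
The next lemma is a standard consequence, compare \cite{GuillarmouQing}.

\begin{lemma}\label{Sign}
If $R_{\gf}\geq0$, the scalar flat compactification inducing $\gf$ satisfies $H\geq0$.
\end{lemma}

\begin{proof}
With $a=(n-1)/2$, we have
\[
-\Delta_{g_+}V^{-a}=aV^{-a}\Big(n+1-(a+1)\frac{|dV|^2_{g_+}}{V^2}\Big)\geq\frac{n^2-1}{4}V^{-a}.
\]
So $(\rho V)^{-a}$ is superharmonic for the scalar flat metric $g=\rho^2g_+$. It is equal to $1$ on $\dX$, hence $\rho\leq V^{-1}=r+O(r^3)$. On the other hand, \eqref{rho} and \eqref{hbdry} give $\rho=r-Hr^2+o(r^2)$, and so $H\geq0$.
\end{proof}

By \eqref{DtN} and \eqref{Cov}, it follows that $\sP\geq0$ for every metric of the conformal infinity. Let us write
\[
b_n=\frac{(n-1)^2}{n(n-2)},\qquad c_n=\frac{n-2}{4n}<b_n.
\]
If $R_{\gf}\geq0$, then Lemma \ref{Sign} allows us to apply \eqref{CorIneq}, which reads
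\begin{equation}\label{PForm}
\big\|\sP f\big\|^2\geq c_n\langle f,P_{\gf}f\rangle_{\partial}+(b_n-c_n)\frac{n-2}{4(n-1)}\int_{\dX}R_{\gf}f^2\,ds.
\end{equation}
This inequality is not conformally invariant. However, a conformal change turns it into an inequality for an operator similar to $\sP$, and a determinant argument due to Weyl \cite{Weyl} then gives a bound for every metric.

\begin{theorem}\label{Spectrum}
Let $(X,g_+)$ be a Poincar\'e-Einstein manifold with $n\geq3$ and $\mathcal{Y}(\dX,[\gf])\geq0$. For a metric $\gf$ of the conformal infinity, put
\[
m_j=b_n\lambda_1(P_{\gf})+c_n\big(\lambda_j(P_{\gf})-\lambda_1(P_{\gf})\big).
\]
\begin{enumerate}
\item For every $\gf$ and every $k\geq1$,
\[
\prod_{j=1}^k\lambda_j(\sP)^2\geq\prod_{j=1}^km_j.
\]
Equality holds if and only if $k=1$, $(X,g_+)$ is the hyperbolic space and $\gf$ is a round metric.
\item If $R_{\gf}\geq0$, then for every $k\geq1$,
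\[
\lambda_k(\sP)^2\geq c_n\lambda_k(P_{\gf})+(b_n-c_n)\frac{n-2}{4(n-1)}\min_{\dX}R_{\gf}.
\]
In particular, $\lambda_k(\sP)^2\geq m_k$ when $R_{\gf}$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\sP\geq0$, we have $\|\sP f\|\leq\lambda_k(\sP)\|f\|$ on the span of its first $k$ eigenfunctions. So (2) follows from \eqref{PForm} and the min-max principle for $P_{\gf}$.

To prove (1), write a positive first eigenfunction of $P_{\gf}$ as $\phi^{(n-2)/2}$ and let $\hgf=\phi^2\gf$. Then
\[
\frac{n-2}{4(n-1)}R_{\hgf}=\lambda_1(P_{\gf})\,\phi^{-2}\geq0.
\]
Given a function $u$ on $\dX$, we apply \eqref{PForm} to the metric $\hgf$ and to $f=\phi^{-(n-2)/2}u$. By \eqref{Cov}, with all integrals now taken for $\gf$, this gives
\begin{equation}\label{T}
\|Tu\|^2\geq q(u):=c_n\langle u,P_{\gf}u\rangle_{\partial}+(b_n-c_n)\lambda_1(P_{\gf})\|u\|^2,
\end{equation}
where $Tu=\phi^{-1/2}\sP(\phi^{1/2}u)$.

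Let $E$ be the span of the functions $\phi^{-1/2}f_j$, where $f_1,\dots,f_k$ are the first $k$ eigenfunctions of $\sP$. The operator $T$ preserves $E$, and $T_{|E}$ has eigenvalues $\lambda_1(\sP),\dots,\lambda_k(\sP)$. If $M$ is its matrix in an $L^2$-orthonormal basis of $E$, the form $\|Tu\|^2$ on $E$ has matrix $M^tM$, and
\[
\det(M^tM)=\prod_{j=1}^k\lambda_j(\sP)^2.
\]
By the min-max principle, the $j$-th eigenvalue of $q_{|E}$ is at least $m_j\geq0$. By \eqref{T}, the same is true for $M^tM$. This proves the inequality in (1).

Assume that it is an equality. If $m_1=0$, then $Tu=0$ for some non zero $u\in E$, so \eqref{T} is an equality for $u$. By Corollary \ref{Cor}, the metric $\hgf$ is round, which contradicts $\lambda_1(P_{\gf})=0$. Hence $m_1>0$, and the two positive definite forms in \eqref{T} have the same determinant on $E$, so they coincide there. By Corollary \ref{Cor}, the scalar flat compactification inducing $\hgf$ is a Euclidean ball, and $E$ is spanned by $\phi^{(n-2)/2}$. Thus $k=1$ and $\phi^{(n-1)/2}$ is an eigenfunction of $\sP$. Since \eqref{Cov} shows that $\sP\phi^{(n-1)/2}$ is a positive constant times $\phi^{(n+1)/2}$, the function $\phi$ is constant and $\gf$ is round. Conversely, on the unit sphere bounding the hyperbolic space, $\lambda_1(\sP)=(n-1)/2$ and $\lambda_1(P_{\gf})=n(n-2)/4$.
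\end{proof}

\section{Two-sided bounds for constant mean curvature}\label{CMC}

In this section we consider scalar flat compactifications with constant mean curvature, that is, solutions of Escobar's problem \cite{Escobar}. For such a metric we put
\[
\delta=H^2-\frac{\min_{\dX}R_{\gf}}{n(n-1)}.
\]
By Theorem \ref{Main} with $f=1$, we have $\delta\geq0$, and $\delta=0$ only for Euclidean balls. On a ball, $\sP$ is the square root of $-\Delta_{\gf}+\frac{(n-1)^2}{4}H^2$. Letting $\tau$ vary in Proposition \ref{Identity}, we see that this relation is stable, uniformly over the spectrum.

\begin{theorem}\label{TwoSided}
Let $g$ be a scalar flat compactification of a Poincar\'e-Einstein manifold with constant mean curvature $H\geq0$. Then for every $k\geq1$,
\[
\Big|\lambda_k(\sP)-\Big(\lambda_k(-\Delta_{\gf})+\frac{(n-1)^2}{4}H^2\Big)^{1/2}\Big|\leq n\sqrt\delta.
\]
\end{theorem}

\begin{proof}
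Take $\tau=t+\frac n2$, so that $2\tau(\tau+1)-\kappa(\tau)=(n-1)t-1$. Here $B_3=H\langle f,\Lambda f\rangle_{\partial}\geq0$ and $B_4\leq\delta\|f\|^2$. So \eqref{Id} and \eqref{J3} give
\[
t\big(B_1-B_2-(n-1)B_3\big)\leq B_2-B_3+\frac n2\Big(t+\frac n2\Big)^2\delta\|f\|^2.
\]
Let $\ell(f)=B_1+\frac{(n-1)^2}{4}H^2\|f\|^2$ and fix any $d>n\sqrt\delta$. Since $B_2\leq\|\sP f\|^2$, we obtain for all $t\in\mathbb{R}$
\begin{equation}\label{tIneq}
t\Big(\ell(f)-\big\|\sP f\big\|^2\Big)\leq\big\|\sP f\big\|^2+\frac{(t+n/2)^2}{2n}\,d^2\|f\|^2.
\end{equation}
Write $\mu=\lambda_k(\sP)$, and let $\nu\geq0$ be such that $\nu^2$ is the $k$-th eigenvalue of $\ell$. As $\sP\geq0$, the $k$-th min-max value of $\|\sP f\|^2$ is $\mu^2$.

With $t=\frac n2+\frac\mu d$, the inequality \eqref{tIneq} and the min-max principle give
\[
\nu^2\leq\mu^2+\frac{\mu^2}{t}+\Big(\frac{t}{2n}+\frac12+\frac{n}{8t}\Big)d^2\leq\mu^2+\Big(1+\frac1{2n}\Big)\mu d+d^2\leq(\mu+d)^2.
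\]
The bound $\nu\geq\mu-d$ is trivial if $\mu\leq d$. Otherwise we take $t=-s$ with $s=n\mu/d>n$, and we get in the same way
\[
\nu^2\geq\Big(1-\frac1s\Big)\mu^2-\frac{s}{2n}d^2=\mu^2-\Big(\frac1n+\frac12\Big)\mu d\geq(\mu-d)^2.
\]
It remains to let $d$ tend to $n\sqrt\delta$.
\end{proof}

\section{Optimality of the estimates}\label{Examples}

\subsection{Metrics with arbitrary scalar curvature}

We first show that the assumption $R_{\gf}\geq0$ cannot be removed from part (2) of Theorem \ref{Spectrum}, even at the cost of a smaller constant. The reason is that a point of a circle has positive capacity for $H^1$ but zero capacity for $H^{1/2}$.

\begin{proposition}\label{Failure}
Let $n\geq3$, $k\geq2$ and $\eta>0$. There exist a Poincar\'e-Einstein manifold of dimension $n+1$ with $\mathcal{Y}(\dX,[\gf])=0$ and a metric $\gf$ in its conformal infinity such that
\[
\lambda_k(\sP)^2<\eta\,\lambda_2(P_{\gf}).
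\]
\end{proposition}

\begin{proof}
Let $(\mathbb{T},g_{\mathbb{T}})$ be a flat torus of dimension $n-1$ and let $\varepsilon>0$. The AdS soliton \cite{HorowitzMyers} is the Poincar\'e-Einstein metric $y^{-2}\overline g$, where
\[
\overline g=\frac{dy^2}{1-y^n}+(1-y^n)\,d\theta^2+\varepsilon^2g_{\mathbb{T}},\qquad0\leq y\leq1,\quad\theta\in\mathbb{R}/\tfrac{4\pi}{n}\mathbb{Z}.
\]
Thus $\overline g$ is the product of $(\mathbb{T},\varepsilon^2g_{\mathbb{T}})$ with a smooth disk $\mathbb{D}$ which does not depend on $\varepsilon$. The boundary $\{y=0\}$ is totally geodesic and carries the flat metric $\gf_0=d\theta^2+\varepsilon^2g_{\mathbb{T}}$. For large $L$, we put
\[
\gf=\phi^2\gf_0,\qquad\phi=\big(\sin^2(n\theta/4)+e^{-4L}\big)^{-1/2}.
\]
By \eqref{Cov}, the eigenvalues of $P_{\gf}$ and of $\sP$ are the min-max values of the quotients
\[
\frac{\int|\nb f|^2}{\int\phi^2f^2}\qquad\text{and}\qquad\frac{\int f\sqrt{P_{\gf_0}}f}{\int\phi f^2},
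\]
both computed with $\gf_0$.

Write $f=f_0(\theta)+f_1$, where $f_1$ has mean zero on each torus $\{\theta\}\times\mathbb{T}$. This splitting is orthogonal for both forms in the first quotient. For $|\theta|\leq2\pi/n$ we have $\phi\leq2\pi/(n|\theta|)$. So if $f_0(0)=0$, the Hardy inequality shows that the first quotient of $f_0$ is at least $n^2/(16\pi^2)$. The same holds for $f_1$ once $\varepsilon$ is small enough in terms of $L$. As $f_0(0)=0$ is a single linear condition, we get
\[
\lambda_2(P_{\gf})\geq\frac{n^2}{16\pi^2}.
\]

Next, fix a $k$-dimensional subspace of $C_c^\infty(]1,2[)$. For $\chi$ in this subspace, define a function on $\mathbb{D}$ by
\[
F=\chi\Big(-\frac1L\log\sqrt{y^2+\theta^2}\Big),
\]
and let $f$ be its boundary value. Below, the positive constants $c$ and $C$ do not depend on $L$, $\varepsilon$ or $\chi$, and we omit the common factor ${\rm Vol}(\mathbb{T},\varepsilon^2g_{\mathbb{T}})$. The form of $\sqrt{P_{\gf_0}}$ is the minimum of $\int(|\nabla F|^2+\frac{n-1}{4n}R_{\overline g}F^2)\,dv_{\overline g}$ over all extensions of $f$. Hence, using polar coordinates,
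\[
\int f\sqrt{P_{\gf_0}}f\leq C\|F\|^2_{H^1(\mathbb{D})}\leq\frac CL\int_1^2\chi^2.
\]
On the support of $f$ we have $|\theta|\geq e^{-2L}$, so $\phi\geq c/|\theta|$ and $\int\phi f^2\geq cL\int_1^2\chi^2$. Therefore $0\leq\lambda_k(\sP)\leq CL^{-2}$. We conclude by taking $L$ large and then $\varepsilon$ small.
\end{proof}

\subsection{The coefficient of the Laplacian}

The ball shows that the coefficient of $R_{\gf}$ in \eqref{CorIneq} is sharp. We now bound the other coefficient from above, using two round spheres joined by a thin neck.

\begin{proposition}\label{Constant}
Let $n\geq3$. If $\frac{n-2}{4n}$ is replaced by a constant larger than $\frac{n-1}{2n}$, then \eqref{CorIneq} fails for some scalar flat compactification of the hyperbolic space with $H>0$.
\end{proposition}

\begin{proof}
Identify $\mathbb{S}^n$ minus two points with the cylinder $\mathbb{R}\times\mathbb{S}^{n-1}$, whose metric is $\gf_0=dt^2+g_{\mathbb{S}^{n-1}}$. For $L>0$ and $\phi_\pm=\sech(t\mp L)$, the metrics $\phi_\pm^2\gf_0$ are round of radius one. With $a=(n-1)/2$, we put
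\[
\phi^a=\phi_+^a+\phi_-^a,\qquad\gf=\phi^2\gf_0,\qquad p_\pm=(\phi_\pm/\phi)^a,\qquad f=p_+-p_-.
\]
Then $\gf$ and $p_\pm$ are smooth on $\mathbb{S}^n$, and $p_++p_-=1$. By \eqref{Cov} we have $\sP\,p_\pm=a\,p_\pm\phi_\pm/\phi$. In particular $aH=\sP1>0$. Let
\[
m=p_+\phi_+^2+p_-\phi_-^2,\qquad\sigma=\tanh(t+L)-\tanh(t-L).
\]
Differentiating in $t$, we find $f'=2a\,p_+p_-\sigma$ and
\[
(\log\phi)''=-m+a\,p_+p_-\sigma^2,\qquad1-(\log\phi)'^2=m+p_+p_-\sigma^2.
\]
It follows that
\[
\phi^2R_{\gf}=(n-1)\Big((n-2)\big(1-(\log\phi)'^2\big)-2(\log\phi)''\Big)=(n-1)\big(nm-p_+p_-\sigma^2\big).
\]
Moreover $(p_+\phi_+-p_-\phi_-)^2\leq m$ by the Cauchy-Schwarz inequality, and $1-f^2=4p_+p_-$. Setting $w=\phi^{n-2}p_+p_-=(\phi_+\phi_-)^a/\phi$, we obtain
\begin{equation}\label{Ratio}
\frac{\|\sP f\|^2-\frac{n-1}{4n}\int_{\dX}R_{\gf}f^2\,ds}{\|\nb f\|^2}\leq\frac{\int_{\mathbb{R}}w\,\big(4m+\frac1n\sigma^2f^2\big)\,dt}{\int_{\mathbb{R}}w\,\sigma^2(1-f^2)\,dt}.
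\end{equation}

As $L\to\infty$, we have pointwise $m\to0$, $\sigma\to2$ and $f\to\tanh(at)$, while $e^{(n-2)L}w$ tends to a positive multiple of $\sech^{1/a}(at)$. The functions $m$, $\sigma$ and $f$ are uniformly bounded. Since $a\geq1$, for $t\geq0$ we have
\[
w\leq\phi_+^{a-1}\phi_-^a\leq2^{n-2}e^{-(n-2)L}e^{-t},
\]
and $w$ is even. By dominated convergence, the right-hand side of \eqref{Ratio} tends to
\[
\frac1n\,\frac{\int_{\mathbb{R}}\sech^{1/a}x\,\tanh^2x\,dx}{\int_{\mathbb{R}}\sech^{2+1/a}x\,dx}=\frac an=\frac{n-1}{2n}.
\]
The first equality comes from integrating the derivative of $\sech^{1/a}x\,\tanh x$.
\end{proof}

Thus the constant $\frac{n-2}{4n}$ in \eqref{CorIneq} can be improved at most by the factor $\frac{2(n-1)}{n-2}\leq4$. We have not been able to decide whether \eqref{CorIneq} holds with $\frac{n-1}{2n}$, nor to find the best value of $c_n$ in Theorem \ref{Spectrum}.

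\end{document}
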